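# A short proof of the central limit theorem for the likelihood ratio test of block-diagonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörnemann proved that the likelihood ratio statistic for block-diagonality of a large covariance matrix has the same normal limit for non-Gaussian data as for Gaussian data. We give a short proof whose only limit theorem is Lévy's continuity theorem. The random-matrix input of the original proof is replaced by an elementary inequality for one Gram–Schmidt step. The proof needs only four moments and allows $p/n\to1$.

## 1. The theorem and its history

Let $\xi$ be a real random variable with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Let $\mathbf X$ be a $p\times n$ matrix of independent copies of $\xi$, where $p<n$. Divide its rows into $q\ge2$ consecutive blocks $\mathbf X_1,\dots,\mathbf X_q$ of sizes $p_1,\dots,p_q$. The numbers $p,q,p_i$ may depend on $n$. Put

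$$
V_n=\frac{\det(\mathbf X\mathbf X^\top)}{\prod_{i=1}^q\det(\mathbf X_i\mathbf X_i^\top)} .
$$

This ratio is unchanged when $\mathbf X$ is replaced by $\Sigma^{1/2}\mathbf X$ with $\Sigma$ positive definite and block-diagonal. Thus $V_n^{n/2}$ is the Gaussian likelihood ratio statistic for block-diagonality, evaluated under the null hypothesis. Define

$$
\begin{aligned}
\mu_n&=\sum_{i=1}^q\Big(n-p_i-\frac12\Big)\log\Big(1-\frac{p_i}n\Big)-\Big(n-p-\frac12\Big)\log\Big(1-\frac pn\Big),\\
\sigma_n^2&=2\sum_{i=1}^q\log\Big(1-\frac{p_i}n\Big)-2\log\Big(1-\frac pn\Big).
\end{aligned}
$$

The main theorem of [4], Theorem 1 there, is the following.

**Theorem A (Dörnemann).** *Let $\xi$ have a continuous distribution and a finite moment of order $4+\delta$ for some $\delta>0$. Assume that*

$$
\inf_n\min_i \frac{p_iq}{n}>0,\qquad \sup_n\frac pn<1,\qquad \max_i p_i\le\eta p\quad\text{for a fixed }\eta\in(0,1).
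$$

*Then $(\log V_n-\mu_n)/\sigma_n\Rightarrow\mathcal N(0,1)$.*

### Previous work

For Gaussian data, such limit theorems are due to Jiang and Yang [8] for fixed $q$. Qi, Wang and Zhang [12] and Dette and Dörnemann [5] treated growing $q$. I know of two proofs for general data and general blocks.

* **Dörnemann [4]** uses Girko's method of perpendiculars [6], as developed in [11, 3]. She splits $\log V_n$ into a linear part, a quadratic part and a remainder, and treats them in five lemmas. These rely on the martingale central limit theorem, a limit theorem for sums of squared martingale differences, and the Bai–Silverstein inequality for quadratic forms. They also rely on the theorem of Anatolyev and Yaskov [1] on diagonals of random projections.
* **Bao, Hu, Xu and Zhang [2]** deduce the result from a general theorem on linear spectral statistics of block correlation matrices. They use Green functions, free convolution and contour integration. They assume that $p/n$ has a limit in $(0,1)$, and they remove the condition on $\min_i p_i$.

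In the scalar case $p_1=\dots=p_q=1$, the limit law is also known for certain distributions with infinite fourth moment [7, 10], including when $p/n\to1$ [10]. We do not recover those heavy-tailed results.

### What is new

The main contribution is the proof, which makes two simplifications.

1. The fourth cumulant of $\xi$ drops out because certain random projections have nearly constant diagonals. Earlier arguments cite [1] for this, as in [4], or control the diagonals through resolvents, as in [3, 10]. Lemma 1 below proves it in a few lines from the Gram–Schmidt recursion. To my knowledge this argument is new.
2. We expand the bounded function $\big((1+x)/(1+y)\big)^{\mathrm it}$ instead of the logarithm. One Taylor estimate then gives the mean, the variance and normality together. No martingale limit theorem is needed, and the singularity of the logarithm needs no separate treatment.

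Without extra work, the proof gives a stronger statement.

**Theorem 1.** *Let $\xi$ have a continuous distribution and $\mathbb E\xi^4<\infty$. If $n-p\to\infty$ and $\liminf\sigma_n>0$, then $(\log V_n-\mu_n)/\sigma_n\Rightarrow\mathcal N(0,1)$.*

Theorem 1 contains Theorem A. Indeed, the hypotheses of Theorem A give $n-p\to\infty$. They also give $\inf_n p/n>0$, since $p\ge q\min_ip_i$. Expanding the logarithms, we get

$$
\sigma_n^2=2\sum_{m\ge2}\frac{p^m-\sum_ip_i^m}{m\,n^m}\ \ge\ \frac{p^2-\sum_ip_i^2}{n^2}\ \ge\ (1-\eta)\frac{p^2}{n^2}. \tag{1}
$$

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is optional. It shows that continuity can be dropped from Theorem 1, and that the condition $\sup p/n<1$ can be dropped from Theorem A.

Several ingredients are borrowed. The product formula for $V_n$ and the second-moment computation are those of [4]. Separating the diagonal of a quadratic form is standard; see, for example, [3]. The step-by-step conditional comparison with a normal law goes back to Lévy [9].

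## 2. Two lemmas about one projection

Let $b=(\xi_1,\dots,\xi_n)^\top$ consist of independent copies of $\xi$, and put $\nu=\mathbb E\xi^4$. In this section, constants $C$ depend only on $\nu$, and continuity is not used.

We need two elementary facts. First, for a deterministic symmetric matrix $A$,

$$
b^\top Ab-\operatorname{tr}A=\sum_jA_{jj}(\xi_j^2-1)+2\sum_{l<j}A_{jl}\xi_j\xi_l .
$$

The summands are centered and uncorrelated, so

$$
\mathbb E(b^\top Ab-\operatorname{tr}A)^2=2\operatorname{tr}A^2+(\nu-3)\sum_jA_{jj}^2. \tag{2}
$$

Second, martingale differences $d_j\in L^4$ satisfy

$$
\Big\|\sum_jd_j\Big\|_4^2\le4\sum_j\|d_j\|_4^2. \tag{3}
$$

This is a weak form of an inequality of Rio [13], and it follows by induction. If $\mathbb E(d\mid S)=0$, then $\mathbb ES^3d=0$. Since $4Sd^3\le2S^2d^2+2d^4$,

$$
\mathbb E(S+d)^4\le\mathbb ES^4+8\,\mathbb ES^2d^2+3\,\mathbb Ed^4\le\big(\|S\|_4^2+4\|d\|_4^2\big)^2 .
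$$

In particular, $\|a^\top b\|_4\le C|a|$ for all $a\in\mathbb R^n$, where $|a|$ is the Euclidean norm.

Now let $P$ be a deterministic orthogonal projection on $\mathbb R^n$ of rank $r\ge1$. Put

$$
X=\frac{|Pb|^2}{r}-1,\qquad 
\Delta(P)=\sum_j\Big(\frac{P_{jj}}r-\frac1n\Big)^2=\frac1{r^2}\sum_jP_{jj}^2-\frac1n .
$$

Then $\mathbb EX=0$. Since $\sum_jP_{jj}^2\le r$, formula (2) gives $\mathbb EX^2\le C/r$. The quantity $\Delta(P)$ measures how far the diagonal of $P$ is from being constant.

**Lemma 1 (one Gram–Schmidt step).** *Let $r\ge2$. Let $u=u(b)$ be a unit vector in the range of $P$ with $Pb=|Pb|\,u$, and let $P'=P-uu^\top$. Then*

$$
\mathbb E\,\Delta(P')\le\Delta(P)+Cr^{-5/2}.
$$

*Proof.* We replace $u$ by the vector $v=Pb/\sqrt r$, which is linear in $b$. Since $v=\sqrt{1+X}\,u$, we have $\sum_j|u_j^2-v_j^2|=|X|$.

The matrix $P'$ is an orthogonal projection of rank $r-1$, so $P'_{jj}=P_{jj}-u_j^2$ lies in $[0,1]$. For $y\in[0,1]$ and real $z$, we have $y^2-z^2\le2y(y-z)\le2|y-z|$. Therefore

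$$
\sum_j(P'_{jj})^2\le\sum_j(P_{jj}-v_j^2)^2+2|X| .
$$

Row $j$ of $P$ has squared length $P_{jj}$. Hence $\mathbb Ev_j^2=P_{jj}/r$ and $\sum_j\mathbb Ev_j^4\le C\sum_jP_{jj}^2/r^2\le C/r$. Also $\mathbb E|X|\le Cr^{-1/2}$. Taking expectations gives

$$
\mathbb E\sum_j(P'_{jj})^2\le\Big(1-\frac2r\Big)\sum_jP_{jj}^2+Cr^{-1/2}.
$$

Bound $1-2/r$ by $(r-1)^2/r^2$, divide by $(r-1)^2$, and subtract $1/n$. ∎

The second lemma will control a Taylor remainder. Put

$$
\rho(x)=\min(x^2,|x|^3),\qquad \tau(M)=\mathbb E\big[\xi^4\,\mathbf 1\{\xi^2>M\}\big].
$$

Note that $\tau(M)\le\nu$ and that $\tau(M)\to0$ as $M\to\infty$.

**Lemma 2.** *For every $M\ge1$,*

$$
\mathbb E\rho(X)\le CM^3r^{-3/2}+4\tau(M)\Big(\frac1n+\Delta(P)\Big).
$$

*Proof.* Let $A=P/r$. Write $\xi_j^2-1=\alpha_j+\beta_j$, where $\alpha_j$ and $\beta_j$ are the centered versions of $\xi_j^2\mathbf 1\{\xi_j^2\le M\}$ and $\xi_j^2\mathbf 1\{\xi_j^2>M\}$. Then $X=G+H$, where

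$$
G=\sum_j\Big(A_{jj}\alpha_j+2\xi_j\sum_{l<j}A_{jl}\xi_l\Big),\qquad H=\sum_jA_{jj}\beta_j .
$$

The summands of $G$ are martingale differences. Since $|\alpha_j|\le M$, the $j$th summand has squared $L^4$ norm at most $CM^2\sum_lA_{jl}^2$. By (3), $\|G\|_4^2\le CM^2/r$, so $\mathbb E|G|^3\le CM^3r^{-3/2}$. By independence,

$$
\mathbb EH^2\le\tau(M)\sum_jA_{jj}^2=\tau(M)\Big(\frac1n+\Delta(P)\Big).
$$

Finally, $|X|\le2\max(|G|,|H|)$ gives $\rho(X)\le8|G|^3+4H^2$. ∎

## 3. Proof of Theorem 1

### Step 1. The product formula

Let $b_1,\dots,b_p\in\mathbb R^n$ be the rows of $\mathbf X$. They are almost surely linearly independent, because $\xi$ has no atoms.

Let $P_k$ project onto the orthogonal complement of $b_1,\dots,b_{k-1}$. Let $Q_k$ project onto the orthogonal complement of those among $b_1,\dots,b_{k-1}$ that belong to the same block as $b_k$. Both projections are independent of $b_k$, and $P_kQ_k=P_k$.

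The rank of $P_k$ is $r_k=n-k+1$. The rank $s_k\ge r_k$ of $Q_k$ runs through $n,n-1,\dots,n-p_i+1$ as $k$ runs through block $i$. Put

$$
X_k=\frac{|P_kb_k|^2}{r_k}-1,\quad Y_k=\frac{|Q_kb_k|^2}{s_k}-1,\quad Z_k=\log\frac{1+X_k}{1+Y_k},\quad w_k=\frac1{r_k}-\frac1{s_k}.
$$

A Gram determinant is the product of the squared lengths of the Gram–Schmidt residuals. Hence

$$
\log V_n=\sum_{k=1}^p\log\frac{|P_kb_k|^2}{|Q_kb_k|^2}=\sum_{k=1}^p\Big(Z_k+\log\frac{r_k}{s_k}\Big). \tag{4}
$$

Both $P_k$ and $Q_k$ arise from the identity matrix by successive Gram–Schmidt steps, each using a new independent row. Since $\Delta(I)=0$, Lemma 1 gives

$$
\mathbb E\Delta(P_k)+\mathbb E\Delta(Q_k)\le C\sum_{r>r_k}r^{-5/2}\le Cr_k^{-3/2}. \tag{5}
$$

Lemma 2, applied conditionally on $b_1,\dots,b_{k-1}$, then gives for every $M\ge1$

$$
\mathbb E\rho(X_k)+\mathbb E\rho(Y_k)\le C\delta_k,\qquad\text{where }\ \delta_k=M^3r_k^{-3/2}+\frac{\tau(M)}n. \tag{6}
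$$

### Step 2. The characteristic function

Fix $T$ and let $|t|\le T$. Constants may now depend on $T$ as well. For all $x,y>-1$,

$$
\Big(\frac{1+x}{1+y}\Big)^{\mathrm it}=1+\mathrm it(x-y)-\frac{\mathrm it}2(x^2-y^2)-\frac{t^2}2(x-y)^2+O\big(\rho(x)+\rho(y)\big). \tag{7}
$$

For $\max(|x|,|y|)\le\frac12$, this is Taylor's formula. Otherwise $1+x^2+y^2\le C(\rho(x)+\rho(y))$, and (7) holds because its left side has modulus one.

Let $\mathbb E_k$ denote expectation given $b_1,\dots,b_{k-1}$. Put $A=P_k/r_k$ and $B=Q_k/s_k$. Since $P_kQ_k=P_k$, we have $\operatorname{tr}AB=1/s_k$, and so

$$
\operatorname{tr}A^2-\operatorname{tr}B^2=\operatorname{tr}(A-B)^2=w_k .
$$

We have $\mathbb E_kX_k=\mathbb E_kY_k=0$, and by (2),

$$
\begin{aligned}
\mathbb E_k(X_k^2-Y_k^2)&=2w_k+(\nu-3)\big(\Delta(P_k)-\Delta(Q_k)\big),\\
\mathbb E_k(X_k-Y_k)^2&=2w_k+(\nu-3)\sum_j(A_{jj}-B_{jj})^2 .
\end{aligned}
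$$

The last sum is at most $2\Delta(P_k)+2\Delta(Q_k)$.

Let $c_k=e^{-(\mathrm it+t^2)w_k}$. Since $0\le w_k\le1/r_k$, we have $|c_k|\le1$ and $c_k=1-(\mathrm it+t^2)w_k+O(r_k^{-2})$. Now substitute $(X_k,Y_k)$ into (7) and apply $\mathbb E_k$. The main terms add up to $1-(\mathrm it+t^2)w_k$, and (5) and (6) bound the errors in $L^1$. Thus

$$
\mathbb E\,\big|\mathbb E_ke^{\mathrm itZ_k}-c_k\big|\le C\delta_k .
$$

Put $\varphi_k=\mathbb Ee^{\mathrm it(Z_1+\dots+Z_k)}$, with $\varphi_0=1$. Then

$$
|\varphi_k-c_k\varphi_{k-1}|=\Big|\mathbb E\Big[e^{\mathrm it(Z_1+\dots+Z_{k-1})}\big(\mathbb E_ke^{\mathrm itZ_k}-c_k\big)\Big]\Big|\le C\delta_k .
$$

By induction, $|\varphi_m-c_1\cdots c_m|\le C\sum_{k\le m}\delta_k$. Multiplying by $e^{\mathrm it(w_1+\dots+w_m)}$ and summing the $\delta_k$, we obtain for all $m\le p$

$$
\Big|\mathbb E\exp\Big(\mathrm it\sum_{k\le m}(Z_k+w_k)\Big)-\exp\Big(-t^2\sum_{k\le m}w_k\Big)\Big|\le C\Big(\frac{M^3}{\sqrt{n-m}}+\tau(M)\Big). \tag{8}
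$$

### Step 3. Identifying $\mu_n$ and $\sigma_n$

Suppose that $F(n)=0$ and $F(r)-F(r-1)=f(r)+O(r^{-2})$, uniformly for $2\le r\le n$. Telescoping over all rows, and then over each block, gives

$$
\sum_{k=1}^p\big(f(r_k)-f(s_k)\big)=\sum_{i=1}^qF(n-p_i)-F(n-p)+O\Big(\frac1{n-p}\Big).
$$

Since $-\log(1-\frac1r)=\frac1r+\frac1{2r^2}+O(r^{-3})$, this applies to the two pairs

$$
F(r)=\log\frac rn,\quad f(r)=\frac1r;
\qquad\quad
F(r)=\Big(r-\frac12\Big)\log\frac rn,\quad f(r)=\log\frac rn+1-\frac1r .
$$

Up to errors $O(1/(n-p))$, the first pair gives $\sum_kw_k=\sigma_n^2/2$, and the second gives $\sum_k(\log(r_k/s_k)-w_k)=\mu_n$. With (4), this yields

$$
\log V_n-\mu_n=\sum_{k=1}^p(Z_k+w_k)+O\Big(\frac1{n-p}\Big),\qquad
\frac{\sigma_n^2}2=\sum_{k=1}^pw_k+O\Big(\frac1{n-p}\Big). \tag{9}
$$

Fix $\theta\in\mathbb R$. Apply (8) with $m=p$ and $t=\theta/\sigma_n$, which stays bounded as $n\to\infty$. Since $n-p\to\infty$, (9) gives

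$$
\limsup_{n\to\infty}\Big|\mathbb Ee^{\mathrm i\theta(\log V_n-\mu_n)/\sigma_n}-e^{-\theta^2/2}\Big|\le C\tau(M).
$$

Let $M\to\infty$ and apply Lévy's continuity theorem. This proves Theorem 1, and hence Theorem A. ∎

## 4. Two complements

Neither result in this section is needed above. The first addresses Remark 1(ii) of [4], where the removal of the continuity assumption for growing $q$ is left aside.

**Proposition 2.** *Theorem 1 holds without the continuity assumption. In that setting, $V_n$ is well defined and positive with probability tending to one.*

*Proof.* We define the projections recursively, so that their ranks remain $r_k$ and $s_k$. Let $P_1=I$, and let $Q_k=I$ at the start of each block. Otherwise set

$$
P_{k+1}=P_k-u_ku_k^\top,\qquad Q_{k+1}=Q_k-\tilde u_k\tilde u_k^\top ,
$$

where $u_k$ and $\tilde u_k$ are the unit vectors in the directions of $P_kb_k$ and $Q_kb_k$. If $P_kb_k=0$, let $u_k$ be the first nonzero column of $P_k$, normalized. If $Q_kb_k=0$, let $\tilde u_k=u_k$.

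By induction, the range of $P_k$ is contained in that of $Q_k$. Indeed, a vector in the range of $P_{k+1}$ lies in the range of $Q_k$ and is orthogonal to both $u_k$ and $b_k$. It is therefore orthogonal to $\tilde u_k$. Thus $P_kQ_k=P_k$ still holds.

Set $Z_k=0$ if $X_k=-1$ or $Y_k=-1$. Lemmas 1 and 2 apply as stated. Away from the origin, (7) used only that its left side has modulus one. Hence (5), (6) and (8) are unchanged.

If no $X_k$ equals $-1$, the rows are linearly independent and (4) holds. Since $\rho(-1)=1$, the complementary event has probability at most

$$
\sum_k\mathbb E\rho(X_k)\le C\big(M^3(n-p)^{-1/2}+\tau(M)\big).
$$

As $M$ is arbitrary, this probability tends to zero. Step 3 completes the proof. ∎

Simulations in [4, §4.2], with $n-p\in\{1,2,3\}$, suggest that the limit law persists in the almost singular case. The next result confirms this.

**Proposition 3.** *Let $\xi$ have a continuous distribution and $\mathbb E\xi^4<\infty$. Assume that $p<n$, $\inf_np/n>0$, and $\max_ip_i\le\eta p$ for a fixed $\eta\in(0,1)$. Then $(\log V_n-\mu_n)/\sigma_n\Rightarrow\mathcal N(0,1)$.*

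*Proof.* By (1) and Theorem 1, after passing to subsequences we may assume that $n-p$ is bounded. Then

$$
\sigma_n^2\ge2\log\frac n{n-p}-\frac2{1-\eta}\to\infty .
$$

We first show that the $Z_k$ are tight, uniformly in $k$ and $n$. For every unit vector $a$ and every $\varepsilon>0$,

$$
\Pr(|a^\top b|\le\varepsilon)\le\omega(\varepsilon):=\sup_z\Pr(|\xi-z|\le\sqrt\varepsilon)+C\sqrt\varepsilon .
$$

If some $|a_j|\ge\sqrt\varepsilon$, this follows by conditioning on the other coordinates of $b$. Otherwise it follows from the Berry–Esseen inequality

$$
\sup_z|\Pr(a^\top b\le z)-\Phi(z)|\le C\sum_j|a_j|^3,
$$

where $\Phi$ is the standard normal distribution function. A continuous distribution function is uniformly continuous, so $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $P$ and $X$ be as in Section 2, and take $a$ in the range of $P$. Together with Chebyshev's inequality, the bound above gives, for $\varepsilon\le\frac12$,

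$$
\Pr(1+X\le\varepsilon)\le\min\big\{C/r,\ \omega(\sqrt{r\varepsilon})\big\}.
$$

The right side tends to zero as $\varepsilon\to0$, uniformly in $r$. Also $\Pr(1+X\ge1/\varepsilon)\le\varepsilon$ by Markov's inequality. Thus the variables $\log(1+X)$ are uniformly tight, and so are the $Z_k$.

Fix $L$. Since $\sigma_n\to\infty$, the last $L$ terms of each sum in (9) tend to zero in probability after division by $\sigma_n$. The same holds for the error terms in (9). Applying (8) with $m=p-L$ and $t=\theta/\sigma_n$ therefore gives

$$
\limsup_{n\to\infty}\Big|\mathbb Ee^{\mathrm i\theta(\log V_n-\mu_n)/\sigma_n}-e^{-\theta^2/2}\Big|\le C\big(M^3L^{-1/2}+\tau(M)\big).
$$

Let $L\to\infty$ and then $M\to\infty$. ∎
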